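\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\modsf}{\operatorname{\mathsf{mod}}}
\newcommand{\stmodsf}{\operatorname{\underline{\mathsf{mod}}}}
\newcommand{\stHom}{\operatorname{\underline{Hom}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\dell}{dell}
\DeclareMathOperator{\fdell}{fdell}
\DeclareMathOperator{\pdim}{projdim}
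\DeclareMathOperator{\fdim}{flatdim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title[The depth and the filtered delooping level]{The depth, the filtered delooping level \\ and the big finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'elinas proved that the depth, the finitistic dimension and the delooping level of a Noetherian semiperfect ring agree when its simple modules satisfy a grade condition, and that over an Artinian ring they also agree with the big finitistic dimension. We weaken the grade condition to the non-vanishing of one map for each simple module. With no hypothesis at all, we compute the big finitistic dimension of a Noetherian ring in terms of a filtered version of the delooping level, and so obtain a necessary and sufficient condition for it to equal the depth. Over Noether algebras this gives a local-global formula extending the theorem of Bass and Raynaud--Gruson. Finally, we show that the equality of the depth with either finitistic dimension is undecidable for finite dimensional algebras, and that for the little finitistic dimension it cannot even be characterised by finite certificates.
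\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section*{Introduction}

The little and big finitistic dimensions $\findim \Lambda$ and $\Findim \Lambda$ of a Noetherian ring are the suprema of the finite projective dimensions of its finitely generated, respectively arbitrary, modules. For a commutative local ring they are the depth and the Krull dimension, by theorems of Auslander--Buchsbaum, Bass \cite{Bass62} and Raynaud--Gruson \cite{RG71}. For noncommutative rings they are far less accessible. Recently announced examples even make them infinite for a finite dimensional algebra \cite{OAI26}.

G\'elinas \cite{Ge22} compared them with two invariants of the simple right modules $S$. Write $j_S = \grade S$ for the least $i$ with $\Ext^i(S,\Lambda) \neq 0$, and $\dell S$ for the least $n$ such that $\Omega^n S$ is a stable retract of an $(n+1)$-th syzygy. The suprema of these numbers are the depth and the delooping level of $\Lambda$. The main theorem of \cite{Ge22} assumes that $\Lambda$ is semiperfect and that every simple module of finite grade satisfies
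\begin{align}\label{star}
\Ext^j(\Ext^{j_S}(S,\Lambda),\Lambda) = 0 \textup{ for } j < j_S. \tag{$*$}
\end{align}
It concludes that $\depth \Lambda = \findim \Lambda^{op} = \dell \Lambda$, and that this number is also $\Findim \Lambda^{op}$ if $\Lambda$ is Artinian.

Much of the later work asks what survives without (\ref{star}). The equality $\Findim \Lambda^{op} = \dell \Lambda$ holds for Nakayama algebras \cite{Ri21}, but it fails for Artin algebras in general \cite{KR23, GI23}. Guo and Igusa \cite{GI23} found a sharper upper bound, the derived delooping level, and conjectured that it is exact. This was disproved by Gao--Liu--Xu \cite{GLX26} and by Chen \cite{Ch26}, who showed that the error can be arbitrarily large. Guo and Igusa also restated $\Findim \Lambda^{op}$ as an effective delooping level, whose definition runs over all modules of finite injective dimension.

In this paper we give an exact formula which involves only finitely generated modules, and which holds over every Noetherian ring. The \emph{filtered delooping level} $\fdell L$ of a module $L$ is the least $n$ such that $\Omega^n L$ is a summand of a module with a finite filtration by $(n+1)$-th syzygies. We set $\fdell 0 = -1$ and define
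\begin{align*}
\fdell \Lambda := \sup_S \fdell S, \qquad \fdell_\infty \Lambda := \sup_{(L_j)} \min_j \fdell L_j.
\end{align*}
Here $L_1 \supseteq L_2 \supseteq \cdots$ runs over the chains of finitely generated right modules with zero intersection.

\begin{thm*}[Thm. \ref{formula}] For every Noetherian ring $\Lambda$ we have
\begin{align*}
\Findim \Lambda^{op} = \max\{\fdell \Lambda,\ 1 + \fdell_\infty \Lambda\}.
\end{align*}
In particular, $\Findim \Lambda^{op} = \fdell \Lambda$ for every Artinian ring.
\end{thm*}

To relate this to the depth we use the higher biduality map
\begin{align*}
\sigma_S : S \to \Ext^{j_S}(\Ext^{j_S}(S,\Lambda),\Lambda)
\end{align*}
of \cite{HN02, Ge22}. G\'elinas conjectured a triangle identity for these maps, which forces $\sigma_S \neq 0$ under (\ref{star}). We prove the conjecture, and we show that $\sigma_S \neq 0$ is enough by itself, with no vanishing assumption. Our main theorem combines this with the formula above.

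\begin{thm*}[Thm. \ref{main}] Let $\Lambda$ be a Noetherian ring of finite depth $d$.
\begin{enumerate}[i)]
\item If $\sigma_S \neq 0$ for each simple $S$, then $\depth \Lambda = \findim \Lambda^{op} = \dell \Lambda$. This applies whenever each $\Ext^{j_S}(S,\Lambda)$ has a non-zero submodule of grade at least $j_S$.
\item We have $\depth \Lambda = \findim \Lambda^{op} = \Findim \Lambda^{op}$ if and only if $\fdell \Lambda \leq d$ and $\fdell_\infty \Lambda < d$.
\end{enumerate}
\end{thm*}

The hypothesis of i) is strictly weaker than (\ref{star}), see Example \ref{weaker}. Part ii) identifies exactly what is needed in place of (\ref{star}) and of the Artinian hypothesis.

\subsection*{Noether algebras} When $\Lambda$ is a finite module over a central Noetherian subring $R$, the chains can be replaced by prime ideals of $R$. Put $\epsilon(\p) = 0$ if $\p$ is maximal, and $\epsilon(\p) = 1$ otherwise.

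\begin{thm*}[Thm. \ref{noether}, Cor. \ref{noetherdepth}] Let $\Lambda$ be a Noether algebra over $R$. Then
\begin{align*}
\sup_\p\, (\depth \Lambda_\p + \dim R/\p) \leq \Findim \Lambda^{op} = \sup_\p\, (\fdell \Lambda_\p + \epsilon(\p)).
\end{align*}
Equality holds throughout if $\sigma_S \neq 0$ for all simple modules of finite grade over all $\Lambda_\p$.
\end{thm*}

This contains both G\'elinas's theorem for Artin algebras and the equality $\Findim R = \dim R$. It also shows that a local Noether algebra can have different left and right big finitistic dimensions, which answers \cite[Qu. 3.4]{Ge22} negatively.

\subsection*{The limits of such criteria} For a finite dimensional algebra of finite depth, (\ref{star}) can be decided by a finite computation. Our criterion is instead a search, which stops exactly when $\depth \Lambda = \Findim \Lambda^{op}$. One would like a decidable criterion, and also an exact criterion for $\depth \Lambda = \findim \Lambda^{op}$ of the same kind as ours. Neither exists.

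\begin{thm*}[Thm. \ref{undecidable}] Among finite dimensional algebras of depth one over a fixed finite field, those with $\depth \Lambda = \Findim \Lambda^{op}$ form a recursively enumerable class which is not recursive. Those with $\depth \Lambda = \findim \Lambda^{op}$ do not form a recursively enumerable class.
\end{thm*}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section 1 characterises the filtered delooping level by a tower and by Tor.
\item Section 2 proves the formula for the big finitistic dimension.
\item Section 3 studies the biduality map and proves the main theorem.
\item Section 4 treats Noether algebras.
\item Section 5 proves the undecidability results.
\end{itemize}

\subsection*{Conventions and notation} Throughout, $\Lambda$ is a non-zero two-sided Noetherian ring, not necessarily semiperfect. We write $\modsf \Lambda$ for the finitely generated right modules, $\stmodsf \Lambda$ for the stable category, and $(-)^* = \Hom(-,\Lambda)$. Left modules are $\Lambda^{op}$-modules. The letter $M$ always denotes a left module, possibly infinitely generated. Statement numbers in \cite{Ge22} are those of the first arXiv version.

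\subsection*{Stable module categories} We use three standard facts \cite{AB69, AR96}.
\begin{enumerate}[(S1)]
\item A short exact sequence $0 \to A \to B \to C \to 0$ in $\modsf \Lambda$ induces, for each $Z \in \modsf \Lambda$, an exact sequence
\[ \stHom(Z,\Omega C) \to \stHom(Z,A) \to \stHom(Z,B) \to \stHom(Z,C). \]
\item The transpose satisfies $\Tor_1(Z,\Tr X) \cong \stHom(X,Z)$, naturally in $X$ and $Z$ in $\stmodsf \Lambda$.
\item The functor $\Sigma = \Tr \Omega \Tr$ is left adjoint to $\Omega$. Hence every stable map $X \to \Omega^n N$ factors through the unit $X \to \Omega^n\Sigma^n X$.
\end{enumerate}

\section{The filtered delooping level of a ring}

For $n \geq 1$, an \emph{$n$-th syzygy} is a module in $\modsf \Lambda$ which is stably equivalent to $\Omega^n N$ for some $N \in \modsf \Lambda$. This includes the projectives. Let $\E_n$ be the class of direct summands of modules having a finite filtration whose factors are $n$-th syzygies. It is closed under stable equivalence.

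\begin{defn} The filtered delooping level of a non-zero $L \in \modsf \Lambda$ is
\begin{align*}
\fdell L := \inf\{ n \geq 0 \mid \Omega^n L \in \E_{n+1} \}.
\end{align*}
We set $\fdell 0 := -1$ and $\fdell \Lambda := \sup_S \fdell S$, with $S$ simple.
\end{defn}

Allowing only filtrations of length one gives the delooping level, so $\fdell L \leq \dell L$.

\subsection{A tower for filtrations by syzygies} Fix $n \geq 1$ and $X \in \modsf \Lambda$, and put $X_0 = X$. Given $X_i$, represent the unit by a homomorphism $X_i \to W_i := \Omega^n\Sigma^n X_i$. Add a finitely generated projective $P_i$ to make it surjective, and take the kernel:
\begin{align}\label{tower}
0 \to X_{i+1} \to X_i \oplus P_i \to W_i \to 0.
\end{align}
This defines a tower $\cdots \to X_2 \to X_1 \to X_0$. By (S3), every map from $X_i$ to an $n$-th syzygy becomes stably zero on $X_{i+1}$.

The next proposition is a finite form of the small object argument of Eklof--Trlifaj \cite{ET01}. Statements like the equivalence of i) and ii) are familiar in the theory of cotorsion pairs \cite{GT12}. We give a direct proof which keeps track of lengths.

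\begin{prop}\label{filtration} The following are equivalent:
\begin{enumerate}[i)]
\item $X \in \E_n$.
\item $\Tor_1(X,M) = 0$ for every left module $M$ with $\fdim M \leq n$.
\item The composite $X_r \to X$ is stably zero for some $r$.
\end{enumerate}
If \textup{i)} holds with a filtration of length $r$, then \textup{iii)} holds for the same $r$.
\end{prop}

\begin{proof}
i) $\Rightarrow$ ii). We have $\Tor_1(\Omega^n N,M) = \Tor_{n+1}(N,M) = 0$, and this vanishing passes to extensions and summands.

ii) $\Rightarrow$ iii). Represent the transposed maps by homomorphisms $\Tr X_i \to \Tr X_{i+1}$, and let $M$ be the direct limit. By (S2),
\begin{align*}
\Tor_1(Z,M) \cong \varinjlim\nolimits_i \stHom(X_i,Z) \quad \textup{for } Z \in \modsf \Lambda.
\end{align*}
The right side vanishes for $Z = \Omega^n N$. Thus $\Tor_{n+1}(N,M) = 0$ for all $N \in \modsf \Lambda$, so $\fdim M \leq n$. Now take $Z = X$. By ii), the class of $\mathrm{id}_X$ vanishes in the limit, which is iii).

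iii) $\Rightarrow$ i). The sequences (\ref{tower}) compose to an embedding $(\varphi,\iota): X_r \to X \oplus P$. Here $P$ is projective, $\varphi$ is the map in iii), and the cokernel $C$ is filtered by $W_{r-1},\dots,W_0$. Write $\varphi = \beta\alpha$ with $\alpha: X_r \to P'$ and $P'$ finitely generated projective. The cokernel $C'$ of
\[ (\varphi,\iota,\alpha): X_r \to X \oplus P \oplus P' \]
has submodule $P'$ with quotient $C$, so it is filtered by $n$-th syzygies. The automorphism $(x,p,p') \mapsto (x - \beta p',p,p')$ turns this map into $(0,\iota,\alpha)$. Hence $X$ is a summand of $C'$.

For the last claim, let $C$ have a filtration of length $r$ with top factor $W$. Given $X_i \to C$, the composite $X_{i+1} \to C \to W$ is stably zero. By (S1), the map $X_{i+1} \to C$ factors stably through $\ker(C \to W)$. By induction on $r$, the composite $X_{i+r} \to C$ is stably zero. Apply this to a split inclusion $X \to C$.
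\end{proof}

The resulting test is the Tor version of the effective delooping level of \cite{GI23}.

\begin{cor}\label{tortest} Let $L \in \modsf \Lambda$ and $m \geq 0$. Then $\fdell L \geq m$ if and only if $\Tor_m(L,M) \neq 0$ for some left module $M$ with $\fdim M \leq m$.
\end{cor}

\begin{proof} Call the second condition $(T_m)$. Then $(T_0)$ means $L \neq 0$. For $m \geq 1$, Proposition \ref{filtration} says that $(T_m)$ means $\Omega^{m-1}L \notin \E_m$. Finally, $(T_{m+1})$ implies $(T_m)$. This is clear for $m = 0$, and otherwise follows on replacing $M$ by a syzygy.
\end{proof}

If $\fdim M \leq m$ then $\Tor_m(-,M)$ is left exact. For $L' \subseteq L$ we then regard $\Tor_m(L',M)$ as a subgroup of $\Tor_m(L,M)$. In particular, $\fdell L' \leq \fdell L$.

\subsection{Comparison with the depth}

\begin{lem}\label{support} Let $\pdim M \leq m$, let $L \in \modsf \Lambda$, and let $0 \neq u \in \Tor_m(L,M)$. There is a smallest submodule $L_u \subseteq L$ with $u \in \Tor_m(L_u,M)$. Moreover, $\Tor_m(S,M) \neq 0$ for some simple module $S$.
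\end{lem}

\begin{proof} Take a projective resolution $P$ of $M$ of length $m$, so that $u \in L \otimes P_m$. Put $L_u = \{(1 \otimes f)(u) \mid f \in P_m^*\}$. By the dual basis lemma, $u \in L' \otimes P_m$ if and only if $L_u \subseteq L'$. Since $P_{m-1}$ is flat, this is also equivalent to $u \in \Tor_m(L',M)$. The module $L_u$ is non-zero, so it has a maximal submodule $L'$. By left exactness, $u$ has non-zero image in $\Tor_m(L_u/L',M)$.
\end{proof}

We can now refine \cite[Prop. 1.3]{Ge22}. The first inequality below is due to Jans \cite{Ja61}.

\begin{prop}\label{inequalities} We have $\depth \Lambda \leq \findim \Lambda^{op} \leq \fdell \Lambda \leq \dell \Lambda$.
\end{prop}

\begin{proof} Let $\grade S \geq n \geq 1$, and let $P$ be a resolution of $S$ by finitely generated projectives. Then $0 \to P_0^* \to \dots \to P_n^*$ resolves a left module $T$ with $\Ext^n(T,\Lambda) \cong S$. So $\pdim T = n$, which gives the first inequality.

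If $M \neq 0$ is finitely generated with $\pdim M = m < \infty$, then $\fdim M = m$, so $\Tor_m(L,M) \neq 0$ for some $L \in \modsf \Lambda$. Lemma \ref{support} and Corollary \ref{tortest} give a simple $S$ with $\fdell S \geq m$. The last inequality was noted above.
\end{proof}

\section{The big finitistic dimension}

Outside the Artinian case, the simple modules do not determine $\Findim \Lambda^{op}$. The remaining information lies in descending chains.

\begin{defn} A chain $L_1 \supseteq L_2 \supseteq \cdots$ in $\modsf \Lambda$ is \emph{separated} if $\bigcap_j L_j = 0$. We let $\fdell_\infty \Lambda$ be the supremum of $\min_j \fdell L_j$ over all separated chains.
\end{defn}

The numbers $\fdell L_j$ are non-increasing, so the minimum is their eventual value. If $\Lambda$ is Artinian then $\fdell_\infty \Lambda = -1$. We need two classical results.

\begin{lem}[Jensen {\cite[Prop. 6]{Je70}}]\label{jensen} If $\Findim \Lambda^{op} < \infty$, then every flat left module has finite projective dimension.
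\end{lem}

\begin{lem}[\cite{RG71}, see also \cite{GT12}]\label{countable} Let $m \geq 1$. A left module $M$ with $\pdim M \leq m$ is the union of a continuous well-ordered chain of submodules whose factors are countably generated of projective dimension at most $m$.
\end{lem}

\begin{proof} Take a free resolution $F$ of $M$ of length $m$, and fix bases. Submodules of countably generated modules are countably generated. Hence, by closing off countably many times, any basis element lies in a subcomplex $G$ spanned by countably many basis elements with $G_i \cap d(F_{i+1}) = d(G_{i+1})$ for all $i$. Then $G$ resolves a submodule of $M$ and $F/G$ resolves the quotient. Continue with $F/G$ by transfinite induction.
\end{proof}

\begin{thm}\label{formula} For every Noetherian ring $\Lambda$ we have
\begin{align*}
\Findim \Lambda^{op} = \max\{\fdell \Lambda,\ 1 + \fdell_\infty \Lambda\}.
\end{align*}
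In particular, $\Findim \Lambda^{op} = \fdell \Lambda$ if $\Lambda$ is Artinian.
\end{thm}

\begin{proof} Fix $n \geq 0$. We show that $\Findim \Lambda^{op} \leq n$ if and only if
\begin{enumerate}[(a)]
\item $\fdell S \leq n$ for each simple $S$, and
\item each separated chain has a term with $\fdell L_j < n$.
\end{enumerate}

\emph{Necessity.} Assume $\Findim \Lambda^{op} \leq n$. By Lemma \ref{jensen}, each left module of finite flat dimension has projective dimension at most $n$. So (a) follows from Corollary \ref{tortest}.

Suppose that a separated chain has $\fdell L_j \geq n$ for all $j$. Choose $M_j$ with $\fdim M_j \leq n$ and elements
\[ 0 \neq u_j \in \Tor_n(L_j,M_j) \subseteq \Tor_n(L_1,M_j). \]
Put $M = \prod_j M_j / \bigoplus_j M_j$. Each $L \in \modsf \Lambda$ has a resolution by finitely generated projectives, so there are natural isomorphisms
\begin{align*}
\Tor_i(L,M) \cong \textstyle\prod_j \Tor_i(L,M_j) \big/ \bigoplus_j \Tor_i(L,M_j).
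\end{align*}
Thus $\fdim M \leq n$, and therefore $\pdim M \leq n$. The class $u \in \Tor_n(L_1,M)$ of $(u_j)$ is non-zero. It lies in $\Tor_n(L_k,M)$ for every $k$, since $u_j \in \Tor_n(L_k,M_j)$ for $j \geq k$. By Lemma \ref{support}, $0 \neq L_u \subseteq \bigcap_k L_k$, a contradiction.

\emph{Sufficiency.} Assume (a) and (b). By taking syzygies, it is enough to show that $\pdim M \leq n+1$ implies $\pdim M \leq n$. By Auslander's lemma \cite{Au55}, projective dimension at most $n$ is preserved by transfinite extensions. So Lemma \ref{countable} lets us assume that $M$ is countably generated.

If $\Tor_{n+1}(-,M) \neq 0$, then Lemma \ref{support} and Corollary \ref{tortest} contradict (a). Hence $\fdim M \leq n$. Resolve $M$ by countably generated free modules $P_i$, let $F$ be the $n$-th syzygy, and put $P = P_{n-1}$. For $n = 0$ this means $F = M$ and $P = 0$. In all cases
\begin{align*}
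\Tor_n(L,M) = \ker(L \otimes F \to L \otimes P).
\end{align*}
The module $F$ is flat and countably presented. By Lazard's theorem \cite{La69}, it is the direct limit of a sequence $F_1 \to F_2 \to \cdots$ of finitely generated free modules. We show that $F$ is projective by the Mittag-Leffler method of \cite{RG71}.

Put $C_i = \coker(P^* \to F_i^*)$, so that $(C_i)$ is an inverse system in $\modsf \Lambda$. Under $L \otimes F_i \cong \Hom(F_i^*,L)$, the kernel of $L \otimes F_i \to L \otimes P$ corresponds to $\Hom(C_i,L)$. Therefore
\begin{align}\label{pro}
\Tor_n(L,M) \cong \varinjlim\nolimits_i \Hom(C_i,L).
\end{align}
Fix $i$. For $j \geq i$ let $D_j$ be the image of $C_j \to C_i$, and let $D = \bigcap_j D_j$. The chain $(D_j/D)$ is separated. By (b) and Corollary \ref{tortest}, we have $\Tor_n(D_j/D,M) = 0$ for some $j$. By (\ref{pro}), the surjection $C_j \to D_j/D$ vanishes after composition with $C_k \to C_j$ for some $k \geq j$. This says that $D_k = D$, so the $D_j$ stabilise.

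The image of $F_j^* \to F_i^*$ is the preimage of $D_j$ in $F_i^*$, so these images stabilise as well. For any left module $N$, the system $\Hom(F_i,N) \cong F_i^* \otimes N$ then satisfies the Mittag-Leffler condition. Hence
\[ \Ext^1(F,N) \cong \varprojlim\nolimits^1 \Hom(F_i,N) = 0. \]
So $F$ is projective, and $\pdim M \leq n$.
\end{proof}

\begin{exmp} Take $n = 0$ in the proof. Condition (a) says that every simple right module embeds in $\Lambda$, and (b) is the descending chain condition. This is the Noetherian case of Bass's description of the rings with $\Findim \Lambda^{op} = 0$ \cite{Bass60}.
\end{exmp}

\section{The higher biduality map}

Fix $n \geq 0$. For a complex $P$ of finitely generated projectives, let $P^\vee$ be the complex with $(P^\vee)_i = P_{n-i}^*$ and the dual differentials. A chain map $\phi: Q \to P^\vee$ has a dual $\phi^\vee: P \to Q^\vee$. This operation preserves homotopies, and $\phi^{\vee\vee} = \phi$.

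Let $L \in \modsf \Lambda$ have $\grade L \geq n$, and put $E = \Ext^n(L,\Lambda)$. Let $N \in \modsf \Lambda^{op}$, and choose resolutions $P \to L$ and $Q \to N$ by finitely generated projectives. Then $H_0(P^\vee) = E$ and $H_i(P^\vee) = 0$ for $i > 0$. So each $f: N \to E$ lifts to a chain map $\phi: Q \to P^\vee$, uniquely up to homotopy. Define
\begin{align*}
f^\dagger := H_0(\phi^\vee): L \to \Ext^n(N,\Lambda), \qquad \sigma_L := (\mathrm{id}_E)^\dagger: L \to \Ext^n(E,\Lambda).
\end{align*}
Composing lifts shows that $f^\dagger = \Ext^n(f,\Lambda) \circ \sigma_L$.

For $n = 0$ the map $\sigma_L$ is evaluation. For $n \geq 1$ it is induced by the inclusion $E \subseteq \Tr \Omega^{n-1}L$ and the isomorphism $L \cong \Ext^n(\Tr\Omega^{n-1}L,\Lambda)$, so it is the map $\sigma_n$ of \cite[Prop. 2.19]{Ge22}. For a simple module $S$ of finite grade we always take $n = j_S$.

The following proves \cite[Conj. 2.21]{Ge22}.

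\begin{prop}\label{triangle} Suppose that $\grade N \geq n$ as well. Then $f^{\dagger\dagger} = f$ for every $f: N \to E$. In particular:
\begin{enumerate}[i)]
\item If $E$ has a non-zero submodule of grade at least $n$, then $\sigma_L \neq 0$.
\item If $\grade E \geq n$, then $\Ext^n(\sigma_L,\Lambda) \circ \sigma_E = \mathrm{id}_E$.
\end{enumerate}
\end{prop}

\begin{proof} The construction applies with $L$ and $N$ exchanged. Since $\phi^\vee$ is a lift of $f^\dagger$, we get $f^{\dagger\dagger} = H_0(\phi^{\vee\vee}) = f$. For i), let $f$ be the inclusion of the submodule. Then $f^\dagger \neq 0$, and $f^\dagger$ factors through $\sigma_L$. For ii), take $f = \mathrm{id}_E$.
\end{proof}

The next proposition is proved in \cite[Cor. 2.20]{Ge22} under the additional hypothesis $\Ext^{n-1}(E,\Lambda) = 0$. Our argument refines Ringel's bound for the delooping level by the projective dimension of an overmodule \cite{Ri21}.

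\begin{prop}\label{injective} If $\grade L \geq n$ and $\sigma_L$ is injective, then $\dell L \leq n$.
\end{prop}

\begin{proof} Take $N = E$, and let $\phi: Q \to P^\vee$ lift the identity. Let $K$ be the part $Q_0^* \to \dots \to Q_n^*$ of $Q^\vee$ in degrees $n,\dots,0$, and put $Y = H_0(K)$. Then $Y$ contains $\Ext^n(E,\Lambda)$, so $\phi^\vee: P \to K$ induces a monomorphism $\iota: L \to Y$.

Choose a resolution $G \to Y$ by finitely generated projectives, and a chain map $\theta: K \to G$ lifting $\mathrm{id}_Y$. Then $\theta\phi^\vee$ lifts $\iota$. On cokernels of the differentials from degree $n+1$ to degree $n$, it induces a factorisation
\begin{align*}
\Omega^n \iota: \Omega^n L \to K_n \to \Omega^n Y,
\end{align*}
because $K_{n+1} = 0$. As $K_n$ is projective, $\Omega^n\iota$ is stably zero.

The horseshoe lemma gives an exact sequence $0 \to \Omega^n L \to \Omega^n Y \to \Omega^n(Y/L) \to 0$ whose first map represents $\Omega^n\iota$. By (S1), the identity of $\Omega^n L$ factors stably through $\Omega^{n+1}(Y/L)$.
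\end{proof}

\subsection{Main theorem} If $\depth \Lambda = \infty$, then all the invariants in Proposition \ref{inequalities} are infinite. We may therefore restrict to finite depth.

\begin{thm}\label{main} Let $\Lambda$ be a Noetherian ring of finite depth $d$.
\begin{enumerate}[i)]
\item If $\sigma_S \neq 0$ for each simple $S$, then
\[ \depth \Lambda = \findim \Lambda^{op} = \fdell \Lambda = \dell \Lambda. \]
This applies whenever each $\Ext^{j_S}(S,\Lambda)$ has a non-zero submodule of grade at least $j_S$, and so in particular under \textup{(\ref{star})}.
\item We have $\depth \Lambda = \findim \Lambda^{op} = \Findim \Lambda^{op}$ if and only if $\fdell \Lambda \leq d$ and $\fdell_\infty \Lambda < d$. For Artinian $\Lambda$, this holds if and only if $\Omega^d S \in \E_{d+1}$ for each simple $S$.
\end{enumerate}
\end{thm}

\begin{proof} i) A non-zero map out of a simple module is injective. So Proposition \ref{injective} gives $\dell S \leq j_S \leq d$, and Proposition \ref{inequalities} gives the equalities. The last sentence follows from Proposition \ref{triangle} i).

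ii) By Proposition \ref{inequalities}, the equalities amount to $\Findim \Lambda^{op} \leq d$. Now apply Theorem \ref{formula}. By Corollary \ref{tortest} and Proposition \ref{filtration}, $\fdell S \leq d$ is equivalent to $\Omega^d S \in \E_{d+1}$.
\end{proof}

\begin{exmp}\label{weaker} Consider the quiver with arrows $y: 0 \to 0$, $\alpha: 0 \to 1$, $\beta: 1 \to 2$ and $\gamma: 1 \to 0$, and compose paths from left to right. Let $\Lambda$ be its path algebra over a field $k$, modulo all paths of length two except $\alpha\beta$.

The simples $S_0 \cong y\Lambda$ and $S_2 = e_2\Lambda$ have grade zero, while $S_1^* = 0$. We have $\Omega S_1 \cong e_2\Lambda \oplus S_0$ and $S_0^* = ky \oplus k\gamma$. Hence
\begin{align*}
\Ext^1(S_1,\Lambda) \cong (\Lambda e_2 \oplus ky \oplus k\gamma)/\Lambda(\beta,0,\gamma) \cong N \oplus ky, \qquad N = \Lambda e_2/k\alpha\beta.
\end{align*}
As $ky$ is a left ideal, (\ref{star}) fails for $S_1$. However, $N^* = \{u \in ke_2 \mid \alpha\beta u = 0\} = 0$. So Theorem \ref{main} i) applies, and all the invariants equal $1$.
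\end{exmp}

\section{The big finitistic dimension of a Noether algebra}

In this section $R$ is a central Noetherian subring of $\Lambda$, and $\Lambda$ is a finitely generated $R$-module. Each simple $\Lambda$-module is annihilated by a maximal ideal of $R$, and each simple $\Lambda_\p$-module is annihilated by $\p$. Recall that $\epsilon(\p)$ is $0$ for maximal $\p$ and $1$ otherwise.

\begin{lem}\label{ass} If $0 \neq L \in \modsf \Lambda$, then $\fdell L \leq \max\{\fdell \Lambda_\p \mid \p \in \Ass_R L\}$.
\end{lem}

\begin{proof} Let $\fdim M \leq m$ and $\Tor_m(L,M) \neq 0$, and let $\p$ be an associated prime of this $R$-module. Let $L' \subseteq L_\p$ be the submodule annihilated by $\p$. It is the kernel of a map $L_\p \to L_\p^k$ given by generators of $\p$. The functor $\Tor_m^{\Lambda_\p}(-,M_\p)$ is left exact and $R$-linear. So its value on $L'$ is the submodule of $\Tor_m(L,M)_\p$ annihilated by $\p$, which is non-zero.

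Thus $L' \neq 0$ and $\p \in \Ass_R L$. Also $L'$ has finite length over $\Lambda_\p$, so some composition factor $S$ has $\Tor_m^{\Lambda_\p}(S,M_\p) \neq 0$. By Corollary \ref{tortest}, $\fdell \Lambda_\p \geq m$.
\end{proof}

\begin{thm}\label{noether} We have $\Findim \Lambda^{op} = \sup_\p\, (\fdell \Lambda_\p + \epsilon(\p))$, where $\p$ runs over the prime ideals of $R$.
\end{thm}

\begin{proof} We use Theorem \ref{formula}. By Lemma \ref{ass}, $\fdell \Lambda$ is at most the supremum of $\fdell \Lambda_\p$ over maximal $\p$. Next take a separated chain $(L_j)$, and let $H$ be the largest $R$-submodule of $L_1$ of finite length. Then $H \cap L_j = 0$ for large $j$, so $L_j$ has no maximal associated prime. By Lemma \ref{ass} again, $\fdell_\infty \Lambda$ is at most the supremum of $\fdell \Lambda_\p$ over non-maximal $\p$, or is $-1$ if there are none. This proves $\leq$.

Conversely, let $S$ be a simple $\Lambda_\p$-module and $L \subseteq S$ a non-zero finitely generated $\Lambda$-submodule, so that $L_\p = S$. A left $\Lambda_\p$-module $M$ satisfies
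\[ \fdim_\Lambda M \leq \fdim_{\Lambda_\p} M, \qquad \Tor_m^\Lambda(L,M) \cong \Tor_m^{\Lambda_\p}(S,M). \]
Hence $\fdell_\Lambda L \geq \fdell_{\Lambda_\p} S$. If $\p$ is maximal, then $L = S$ is simple over $\Lambda$, and $\fdell \Lambda \geq \fdell_{\Lambda_\p} S$.

Otherwise, choose $x \in R$ whose image in $R/\p$ is a non-zero non-unit. The module $L$ is torsionfree over $R/\p$. By Krull's intersection theorem the chain $(Lx^j)$ is separated, and all its terms are isomorphic to $L$. So $\fdell_\infty \Lambda \geq \fdell_{\Lambda_\p} S$. This proves $\geq$.
\end{proof}

To bring in the Krull dimension, we show that the depth grows under a general specialisation.

\begin{lem}\label{generic} Let $\p \subsetneq \p' \subsetneq \p''$ be primes of $R$, and let $\depth \Lambda_\p \geq n$. Then $\depth \Lambda_\q \geq n+1$ for some prime $\q$ with $\p \subsetneq \q \subsetneq \p''$.
\end{lem}

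\begin{proof} Take a simple $\Lambda_\p$-module $S$ of grade at least $n$, and put $\Gamma = \Lambda/\operatorname{ann}_\Lambda S$. Then $\Gamma$ is a faithful $R/\p$-module, and $\Gamma_\p$ is a finite direct sum of copies of $S$. The $R/\p$-modules $H^i = \Ext^i_\Lambda(\Gamma,\Lambda)$ are finitely generated, and $H^i_\p = 0$ for $i < n$. Choose $y \in R \setminus \p$ which annihilates $H^i$ for $i < n$ and lies in every associated prime of $H^n$ other than $\p$.

The local domain $(R/\p)_{\p''}$ has dimension at least two. It therefore has infinitely many primes of height one, and only finitely many contain $y$. So there is a prime $\q$ with $\p \subsetneq \q \subsetneq \p''$ and $y \notin \q$. Let $T$ be a simple module over the non-zero ring $\Gamma_\q$. The spectral sequence
\[ \Ext^a_{\Gamma_\q}(T,H^b_\q) \Rightarrow \Ext^{a+b}_{\Lambda_\q}(T,\Lambda_\q) \]
gives $\Ext^i_{\Lambda_\q}(T,\Lambda_\q) = 0$ for $i < n$, and $\Ext^n_{\Lambda_\q}(T,\Lambda_\q) \cong \Hom_{\Gamma_\q}(T,H^n_\q)$. The last group vanishes, since $\q$ annihilates $T$ and $\q \notin \Ass_R H^n$.
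\end{proof}

\begin{cor}\label{noetherdepth} We have
\begin{align*}
\sup_\p\, (\depth \Lambda_\p + \dim R/\p) \leq \Findim \Lambda^{op}.
\end{align*}
Equality holds if $\sigma_S \neq 0$ for all simple modules of finite grade over all $\Lambda_\p$. In particular, it holds if every $\Lambda_\p$ satisfies \textup{(\ref{star})}.
\end{cor}

\begin{proof} Let $\depth \Lambda_\p \geq n$, and let $\p = \p_0 \subsetneq \dots \subsetneq \p_k$ be a chain of primes. We claim that $\Findim \Lambda^{op} \geq n+k$. For $k = 0$ this follows from Theorem \ref{noether} and Proposition \ref{inequalities}. For $k \geq 1$, apply Lemma \ref{generic} $k-1$ times to get a prime $\q \subsetneq \p_k$ with $\depth \Lambda_\q \geq n+k-1$. Since $\epsilon(\q) = 1$, the same two results prove the claim.

Under the stated hypothesis, $\fdell \Lambda_\p = \depth \Lambda_\p$ by Theorem \ref{main}. The reverse inequality then follows from Theorem \ref{noether}, as $\epsilon(\p) \leq \dim R/\p$.
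\end{proof}

\begin{exmp} Let $\Lambda = R$. Then (\ref{star}) holds at every prime \cite[Ex. 2.5]{Ge22}. We always have $\depth R_\p + \dim R/\p \leq \dim R$, and the supremum over minimal primes is $\dim R$. We recover the equality $\Findim R = \dim R$ of \cite{Bass62, RG71}.
\end{exmp}

The next example shows that a hypothesis at the maximal ideals alone is not enough.

\begin{exmp} Let $n \geq 1$. Let $A$ be the radical square zero $k$-algebra on the quiver $0 \to 1 \to \dots \to n$ with a loop added at $0$. Every simple right module embeds in $A$, so $\Findim A^{op} = 0$. Minimal syzygies are semisimple, $\pdim S_0 = \infty$, and $\pdim S_i = n-i$ for $i \geq 1$. Since $e_0A/S_1$ has projective dimension $n$, we get $\Findim A = n$. The same values hold over any extension field.

Now put $R = k[[t]]$ and $\Lambda = R + tA[[t]] \subseteq A[[t]]$. This is a local Noether algebra with residue field $k$. It has depth one on both sides, because $t$ is regular and $\Lambda/t\Lambda$ is Artinian. The modules $\Ext^i(k,\Lambda)$ have finite length, so (\ref{star}) holds on both sides. Thus the little finitistic dimensions and the delooping levels all equal $1$. On the other hand, $\Lambda_{(0)} = A \otimes_k k((t))$, and Theorem \ref{noether} gives
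\begin{align*}
\Findim \Lambda^{op} = 1, \qquad \Findim \Lambda = n+1.
\end{align*}
This answers \cite[Qu. 3.4]{Ge22} negatively.
\end{exmp}

\section{Undecidability of the equalities}

We now encode an arbitrary finitely presented algebra $B$ over a field $k$ in the modules of projective dimension two over a finite dimensional algebra. Encoding $B$ by quadratic relations on a three-vertex quiver follows the method of Neeman--Ranicki--Schofield \cite{NRS04}, which is also used in \cite{OAI26}. Our use of loops to exclude projectives from resolutions is close to a construction of Cummings \cite{Cu24}.

After adding generators for subwords, we may present $B$ by generators $X_1,\dots,X_m$, with $m \geq 1$, and finitely many relations
\begin{align*}
\textstyle\sum_{i,j=0}^m \lambda^t_{ij} X_iX_j = 0, \qquad \textup{where } X_0 = 1.
\end{align*}
We include among the matrices $\lambda^t$ those of the trivial relations $X_iX_0 - X_0X_i = 0$.

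Let $\C$ be the $k$-linear category with objects $c,c',a,b,z,z'$ and the following basis of morphisms, in addition to the identities:
\begin{gather*}
\ell: c \to c, \quad \ell': c' \to c', \quad \gamma: c \to a, \quad \delta: c' \to b, \\
x_i: a \to b, \quad y_i: b \to z, \quad w_i: b \to z' \quad (0 \leq i \leq m), \\
\bar\gamma: c \to b, \quad \bar\delta: c' \to z, \quad s: a \to z', \quad r_t: a \to z.
\end{gather*}
All composites of these morphisms are zero, except that
\begin{align*}
x_0\gamma = \bar\gamma, \qquad y_0\delta = \bar\delta, \qquad w_ix_i = s, \qquad y_ix_j = \textstyle\sum_t \lambda^t_{ij} r_t.
\end{align*}
Composition is associative because all triple composites vanish. Let $\Lambda_B$ be the finite dimensional algebra whose left modules are the contravariant linear functors on $\C$. It has radical cube zero, and its indecomposable projective left modules are $P_v = \C(-,v)$.

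\begin{prop}\label{encoding} The algebra $\Lambda = \Lambda_B$ has depth $1$, and $\Findim \Lambda^{op} \leq 2$. Moreover:
\begin{enumerate}[i)]
\item $\Findim \Lambda^{op} = 2$ if and only if $B \neq 0$.
\item $\findim \Lambda^{op} = 2$ if and only if $B$ has a non-zero finite dimensional module.
\end{enumerate}
\end{prop}

\begin{proof} Every left module has a minimal projective resolution, whose terms are sums of modules $P_v \otimes_k V$. No non-identity basis morphism starts at $z$ or $z'$. So radical maps vanish on $P_z$ and $P_{z'}$, and these occur only in degree zero of a minimal resolution.

\emph{From resolutions to $B$-modules.} Let $0 \to F_2 \xrightarrow{d_2} F_1 \xrightarrow{d_1} F_0$ be a minimal resolution with $F_2 \neq 0$. Radical maps kill $\ell \in P_c(c)$, so $P_c$ does not occur in $F_2$. If it occurred in $F_1$, then $\ell$ would lie in the image of $d_2$. This is impossible, since no other $P_v$ maps non-trivially to $P_c$. In the same way, $P_{c'}$ occurs in neither $F_2$ nor $F_1$. Radical maps out of $P_b$ end in $P_z$ or $P_{z'}$, so $P_b$ does not occur in $F_2$. Thus
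\begin{align*}
F_2 = P_a \otimes U, \qquad F_1 = (P_b \otimes V) \oplus (P_a \otimes V'), \qquad d_2 = \textstyle\sum_j x_j \otimes \xi_j,
\end{align*}
with $U \neq 0$ and linear maps $\xi_j: U \to V$. Let $P_z \otimes W$ be the $P_z$-part of $F_0$. Write $\sum_i y_i \otimes \zeta_i$ for the component $P_b \otimes V \to P_z \otimes W$ of $d_1$.

At the object $c$ we have $d_2(\gamma \otimes u) = \bar\gamma \otimes \xi_0 u$ and $d_1(\bar\gamma \otimes V) = 0$. So exactness makes $\xi_0$ bijective, and we use it to identify $U$ with $V$. At $c'$ we have $F_2(c') = 0$ and $d_1(\delta \otimes v) = \bar\delta \otimes \zeta_0 v$. So $\zeta_0$ is injective.

The coefficient of $r_t$ in $d_1d_2 = 0$ gives $\sum \lambda^t_{ij}\zeta_i\xi_j = 0$. The trivial relations yield $\zeta_i = \zeta_0\xi_i$. Cancelling $\zeta_0$, we find $\sum \lambda^t_{ij}\xi_i\xi_j = 0$ for all $t$. Hence $V$ is a non-zero $B$-module, and it is finite dimensional if the resolved module is.

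We also see that $W \neq 0$, so $P_z$ occurs in $F_0$. A module of projective dimension $2$ is therefore never a minimal syzygy. This proves $\Findim \Lambda^{op} \leq 2$.

\emph{From $B$-modules to resolutions.} Let $V \neq 0$ be a left $B$-module, with $X_i$ acting by $\xi_i$. For $i \geq 1$ let $\omega_i: V \to V^m$ be the $i$-th inclusion, and put $\omega_0 = -\sum_{i \geq 1}\omega_i\xi_i$. Consider
\begin{align*}
0 \to P_a \otimes V \xrightarrow{d_2} P_b \otimes V \xrightarrow{d_1} (P_z \otimes V) \oplus (P_{z'} \otimes V^m),
\end{align*}
where $d_2 = \sum x_j \otimes \xi_j$ and $d_1 = (\sum y_i \otimes \xi_i,\ \sum w_i \otimes \omega_i)$. The relations of $B$ and the choice of $\omega_0$ give $d_1d_2 = 0$.

We check exactness at each object, using $\xi_0 = \mathrm{id}$. At $c$, the map $d_2$ is bijective. At $c'$ and $b$, the first term is zero and $d_1$ is injective. At $z$ and $z'$, the first two terms are zero. At $a$, the map $d_2$ is injective, and the second component of $d_1$ sends $\sum x_j \otimes v_j$ to $s \otimes (v_i - \xi_iv_0)_{i \geq 1}$. If this vanishes, then $\sum x_j \otimes v_j = d_2(1 \otimes v_0)$. So the complex is a minimal resolution of length $2$, and it is finite dimensional if $V$ is. This proves i) and ii).

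\emph{The depth.} The simple right module $S_v$ embeds in $\Lambda$ exactly when some non-zero morphism ending at $v$ is killed by all radical morphisms starting at $v$. The morphisms $\ell$, $\ell'$, $\bar\gamma$, $\mathrm{id}_z$ and $\mathrm{id}_{z'}$ show this for all $v \neq a$. It fails for $v = a$, since $x_0 \neq 0$ and $x_0\gamma \neq 0$. If $\grade S_a \geq 2$, then dualising the minimal resolution of $S_a$ gives a minimal resolution as above with $\dim U = 1$ and $\dim V = m+1$. This contradicts $U \cong V$. Hence $\depth \Lambda = 1$.
\end{proof}

We use two results from group theory. By Novikov and Boone \cite{Bo59}, there is a finitely presented group in which the set of trivial words is not recursive. By Slobodskoi, in the form given in \cite[Thm. 2.1]{BW15}, there is a finitely presented group in which the set of words surviving in some finite quotient is recursively enumerable but not recursive.

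\begin{thm}\label{undecidable} Fix a finite field $k$. Consider the finite dimensional $k$-algebras $\Lambda$ of depth one, given by structure constants.
\begin{enumerate}[i)]
\item Those with $\depth \Lambda = \Findim \Lambda^{op}$ form a recursively enumerable class which is not recursive.
\item No computable function of $\dim_k \Lambda$ bounds the length of the filtrations needed in Theorem \textup{\ref{main} ii)}.
\item Those with $\depth \Lambda = \findim \Lambda^{op}$ do not form a recursively enumerable class.
\end{enumerate}
\end{thm}

\begin{proof} Let $G$ be a finitely presented group and $g$ a word in its generators. Form $B$ from $kG$ by freely adjoining $u_1,u_2,v_1,v_2$ subject to
\begin{align*}
u_1(g-1)v_1 + u_2(g-1)v_2 = 1.
\end{align*}
Then $g$ acts non-trivially on every non-zero $B$-module. Conversely, suppose that $g$ is non-trivial in a quotient $H$ of $G$. On $V = kH$, the operator $g-1$ has rank at least $\frac12\dim V$, as one sees on each orbit of $g$ in $H$. So $\mathrm{id}_V$ is a sum of two projections of rank at most that of $g-1$. Each of them has the form $u(g-1)v$ for linear maps $u$ and $v$, so $V$ becomes a $B$-module.

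Since $k$ is finite, Proposition \ref{encoding} now gives
\begin{align*}
\Findim \Lambda_B^{op} = 1 &\iff g = 1 \textup{ in } G, \\
\findim \Lambda_B^{op} = 1 &\iff g = 1 \textup{ in every finite quotient of } G.
\end{align*}
The algebra $\Lambda_B$ is computable from $g$. So the theorem of Novikov and Boone shows that the class in i) is not recursive. Slobodskoi's theorem gives iii), since the complement of a recursively enumerable, non-recursive set is not recursively enumerable.

For any $\Lambda$ of depth one, Theorem \ref{main} and Proposition \ref{filtration} say that $\Findim \Lambda^{op} = 1$ if and only if, for each simple $S$, some composite $X_r \to \Omega S$ in the tower (\ref{tower}) with $n = 2$ is stably zero. Each stage of this tower is computable by linear algebra. So the class in i) is recursively enumerable. Finally, by the last claim of Proposition \ref{filtration}, a computable bound on the lengths of the filtrations would bound $r$. The class in i) would then be recursive, which proves ii).
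\end{proof}

Thus no condition that can be decided by a finite computation, as (\ref{star}) can, characterises either equality. In this sense the unbounded filtrations in Theorem \ref{main} ii) cannot be avoided.

\end{document}
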